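\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,fullpage}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.5em}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Do}{\mathring{\mathcal D}}
\newcommand{\U}{\mathcal U}
\newcommand{\Pj}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\rR}{{}^r\mathcal R}
\newcommand{\gR}{{}^g\mathcal R}
\newcommand{\sa}{^{\mathrm{sa}}}
\newcommand{\st}{^{\star}}
\newcommand{\lla}{[-\lambda,\lambda]}
\newcommand{\pt}{\tilde{\mathbf p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Im}

\title{Spaces of unbounded Fredholm operators:\\
a short proof of the homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

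\begin{document}
\maketitle

\begin{abstract}
Prokhorova proved that the natural maps between spaces of bounded Fredholm
operators, spaces of unbounded Fredholm operators, and Fredholm Grassmannians
are homotopy equivalences. We reprove her theorems in full by a shorter method.
(1) One explicit deformation of the Fredholm Grassmannian handles all the
spaces with the graph topology, including the essentially positive operators.
(2) Bounded operators are compared with the Grassmannian by means of one open
subset of a product, whose slices are contractible by Kuiper's theorem.
(3) Contractibility of the spaces of invertible unbounded operators, on which
the original proof rests, becomes a by-product.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an infinite-dimensional separable complex Hilbert space $H$.
We write $\B$ for the bounded operators on $H$, $\D$ for the closed unit ball
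of $\B$, and $\U$ for the unitary group. The space of orthogonal projections of
$H\oplus H$ is denoted by $\Pj$, and a projection is identified with its range.
All four spaces carry the norm topology.

\sub{Regular operators and their topologies.}
Let $\R$ be the set of regular (closed and densely defined) operators on $H$.
Identifying an operator with its graph makes $\R$ a subspace $\gR$ of $\Pj$;
this is the \emph{graph topology}. Identifying $A$ with its bounded transform
$\chi(A)=A(1+A^*A)^{-1/2}$ makes $\R$ a subspace $\rR$ of $\D$; this is the
\emph{Riesz topology}. The graph of $A$ is recovered from $a=\chi(A)$ by the
continuous map
\[
 \pt\colon\D\to\Pj,\qquad \pt(a)=w_aw_a^*,\qquad
 w_a\xi=\bigl(\sqrt{1-a^*a}\,\xi,\ a\xi\bigr),
\]
in which $w_a\colon H\to H\oplus H$ is an isometry.

\sub{Spaces and maps.}
The Fredholm operators in $\B$, $\D$, $\R$ form the subsets $\B_F$, $\D_F$,
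$\R_F$. Let $\R_K$ consist of the operators with compact resolvent, meaning that
$(1+A^*A)^{-1}$ and $(1+AA^*)^{-1}$ are compact, and let $\D_K$ consist of
those $a\in\D$ for which $1-a^*a$ and $1-aa^*$ are compact. With $p_0$ and
$p_\infty$ the projections onto $H\oplus0$ and $0\oplus H$, put
\[
 \Pj_F=\{p\in\Pj \mid p-p_0\text{ is Fredholm}\},\qquad
 \Pj_K=\{p\in\Pj \mid p-p_\infty\text{ is compact}\}.
\]
Theorems \ref{A}--\ref{D} below are due to Prokhorova \cite{Pr1}. We keep her
lettering, and include her stronger Theorems A$'$ and C$'$ in the statements.

\begin{Thm}\label{A}
Each arrow of the diagram
\[
\begin{tikzcd}[row sep=small]
 & \rR_K \arrow{r}\arrow{d} & \gR_K \arrow{r}\arrow{d} & \Pj_K \arrow{d}\\
 \B_F \arrow{r} & \rR_F \arrow{r} & \gR_F \arrow{r} & \Pj_F
\end{tikzcd}
\]
is a homotopy equivalence. This remains true if the column $\gR_K\to\gR_F$ is
replaced by $\D_K\to\D_F$, with adjacent arrows $\chi$ and $\pt$.
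Hence each of these spaces represents $K^0$.
\end{Thm}

\sub{Self-adjoint operators.}
For $A$ in the set $\R\sa$ of self-adjoint operators, let $n_\pm(A)$ be the
rank of the spectral projection of $\pm A$ for $(0,\infty)$. We say that $A$
has \emph{type} $+$ (is essentially positive) if $n_-(A)<\infty$, type $-$ (is
essentially negative) if $n_+(A)<\infty$, and type $\star$ if
$n_+(A)=n_-(A)=\infty$. A superscript $+$, $-$, or $\star$ selects the
self-adjoint operators of that type.

\begin{Thm}\label{B}
For $\bullet\in\{+,-,\star\}$, the four inclusions below are homotopy
equivalences:
\[
\begin{tikzcd}[row sep=small]
 \gR_K^\bullet \arrow{r}\arrow{d} & \gR_K\sa \arrow{d}\\
 \gR_F^\bullet \arrow{r} & \gR_F\sa
\end{tikzcd}
\]
\end{Thm}

\sub{The Cayley transform.}
Let $\kappa(A)=(A-i)(A+i)^{-1}$ and
$\tilde\kappa(a)=(a-i\sqrt{1-a^2})^2$, so that $\kappa=\tilde\kappa\circ\chi$
on $\R\sa$. Put
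\[
 \U_F=\{u\in\U\mid u+1\text{ is Fredholm}\},\qquad
 \U_K=\{u\in\U\mid u-1\text{ is compact}\}.
\]

\begin{Thm}\label{C}
Each arrow of the diagram
\[
\begin{tikzcd}[row sep=small]
 & \rR_K\st \arrow{r}\arrow{d} & \gR_K\sa \arrow{r}{\kappa}\arrow{d}
 & \U_K \arrow{d}\\
 \B_F\st \arrow{r} & \rR_F\st \arrow{r} & \gR_F\sa \arrow{r}{\kappa} & \U_F
\end{tikzcd}
\]
is a homotopy equivalence. This remains true if the column
$\gR_K\sa\to\gR_F\sa$ is replaced by $\D_K\st\to\D_F\st$, with adjacent arrows
$\chi$ and $\tilde\kappa$. Hence each of these spaces represents $K^1$.
\end{Thm}

\sub{Invertible operators.}
For $X\subset\R$ and $\lambda\ge0$, let $X\lla$ consist of those $A\in X$
which have a bounded inverse with $\lambda\|A^{-1}\|<1$. Equivalently, $\lla$
misses the spectrum of
$\left(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right)$, or of $A$ itself
when $A=A^*$. Put $X_K=X\cap\R_K$.

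\begin{Thm}\label{D}
If $X$ is any of $\rR$, $\rR\st$, $\gR$, $\gR\sa$, $\gR^+$, $\gR^-$, $\gR\st$,
then $X\lla$ and $X_K\lla$ are contractible for all $\lambda\ge0$.
\end{Thm}

\sub{Earlier proofs.}
Joachim \cite{Jo} showed by $KK$-theory that $\gR_F$, $\gR_K$ and their
self-adjoint versions represent $K$-theory; the account in
\cite[Chapter 8]{DSW} draws on his argument. The proof in \cite{Pr1} begins
with Theorem \ref{D}, obtained by adapting a contraction of Dixmier and Douady.
It then covers each space by open sets defined by spectral gaps, splits these
sets into fiber products of bundles, and applies a gluing theorem of tom Dieck.
Theorem \ref{A} requires a second, graded version of this construction.

Some individual arrows have other proofs. For $\rR_K\to\gR_K$ see \cite{Pr2}.
The comparison of bounded self-adjoint operators with unitaries was made by
Atiyah and Singer \cite{AS} using quasifibrations, and by Ivanov \cite{Iv}
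using topological categories. Nicolaescu \cite{Ni} used Bott periodicity to
show that the real analogue of $\rR_F\st\to\U_F$ is a weak equivalence.

\sub{Proof of Theorems \ref{A}--\ref{C}.}
We regard a point of $\Pj_F$ as the graph of ``$\alpha^{-1}$'', where $\alpha$
is a bounded operator, together with a finite-dimensional kernel and cokernel.
The substitutions $\alpha\mapsto\alpha+b$ and $\alpha\mapsto c\alpha c$ turn
out to be continuous on all of $\Pj_F$, even where the kernel jumps.
We use them twice.

First, we choose a compact operator $k$ and an invertible operator $g$ such
that $\Ran k\cap\Ran gk=0$. Then $k(k\alpha k+g)k$ is compact and injective
\emph{for every} $\alpha$, and for self-adjoint $\alpha$ it has the type of
$g$. The obvious path from $\alpha$ to this operator deforms $\Pj_F$ into
$\gR_K$. This proves Theorem \ref{B} and settles the right-hand squares
displayed in Theorems \ref{A} and \ref{C}, without any theorem from topology.

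Second, for a fixed point of $\Pj_F$, the shifts $b$ which turn it into a
bounded operator form a contractible set. It follows that $\B_F\to\Pj_F$ is a
homotopy equivalence. The same argument applies to $\B_F\st\to\U_F$, so the
result of Atiyah and Singer is reproved rather than assumed. The remaining
arrows are given by three one-line deformations of the unit ball.

\sub{Results used.}
Besides textbook operator theory we need two classical facts. The first is also
used in \cite{Pr1}; the second is not.
\begin{itemize}
\item[(K)] Kuiper's theorem \cite{Ku}: $\U$ is contractible. As a standard
consequence, so is the space $\U\st\cong\U/(\U\times\U)$ of self-adjoint
unitaries with two infinite-dimensional eigenspaces
\cite[proof of Lemma 3.6]{AS}.
\item[(W)] Whitehead's theorem for manifolds \cite[Theorem 15]{Pa2}: a weak
homotopy equivalence between metrizable Banach manifolds is a homotopy
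equivalence.
\end{itemize}
As in \cite{Pr1}, the last sentences of Theorems \ref{A} and \ref{C} follow
from the rest, because $\B_F$ represents $K^0$ \cite[Theorem A1]{At} and $\U_K$
represents $K^1$ \cite{Pa1}.

\sub{Sources of the ideas.}
The substitution $\alpha\mapsto c\alpha c$ is applied to inverses of invertible
operators in \cite[Section 4]{Pr1}; we extend it to the whole Grassmannian.
Disjoint operator ranges go back to von Neumann, and our pair $k,g$ is a
variant of Dixmier's example; see \cite[Section 3]{FW}. A shift $b$ as above
amounts to a common transversal to two subspaces. In finite dimensions,
Lagrangian transversals underlie the approach of Latour \cite{La} and Giroux
\cite{Gi} to Bott periodicity; see also \cite[Section 2.2]{ACGK}.
Lemma \ref{slices} is a special case of \cite[Lemma 2.2]{We}, and we prove it
by an induction familiar from selection theory, cf.\ \cite{Us}.
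Proposition \ref{riesz} is standard in substance, cf.\ \cite{AS,Le}.

\section{Preliminaries: subspaces and two operations}

\sub{Deformations.}
A \emph{deformation of $Y$ into $X\subset Y$} is a homotopy of maps $Y\to Y$
from the identity to a map with image in $X$. If all maps of the homotopy
preserve $X$, then the last one is a homotopy inverse of the inclusion
$X\to Y$. We use this without further comment.

\sub{Types.}
For bounded $\alpha=\alpha^*$, the number $n_\pm(\alpha)$ is the supremum of
$\dim V$ over finite-dimensional $V$ on which $\pm\langle\alpha y,y\rangle$ is
positive definite. Hence compression to a closed subspace of finite codimension
does not change the type. Moreover,
\begin{equation}\label{inertia}
 n_\pm(c\alpha c)=n_\pm(\alpha)\quad\text{for every injective } c\in\B\sa .
\end{equation}
Indeed, $c$ takes definite subspaces for $c\alpha c$ to definite subspaces for
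$\alpha$. Conversely, a finite-dimensional definite subspace for $\alpha$ can
be moved into the dense subspace $\Ran c$ by a small perturbation of a basis.

The type of a bounded self-adjoint Fredholm operator is determined by the signs
occurring in its essential spectrum. It is therefore locally constant and
invariant under compact perturbations.

\sub{A normal form.}
For $\alpha\in\B$ and finite-dimensional $M,N\subset H$, let
\[
 [\alpha;M,N]=\{(x+\alpha y,\ y)\mid x\in M,\ y\in N^\perp\}.
\]
Let $\alpha_0\colon N^\perp\to M^\perp$ be the compression of $\alpha$.
The subspace $L=[\alpha;M,N]$ is the orthogonal sum of $M\oplus0$ and
$\{(\alpha_0y,y)\mid y\in N^\perp\}$. So it is closed, it determines and is
determined by $M$, $N$, $\alpha_0$, and
\begin{equation}\label{perp}
 L^\perp=\{(x,\ y-\alpha_0^*x)\mid x\in M^\perp,\ y\in N\}.
\end{equation}
Let $\pi_1,\pi_2\colon H\oplus H\to H$ be the coordinate maps. If $p$ is the
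projection onto an arbitrary closed subspace $L$, then
$p-p_0=p_\infty p-p_0(1-p)$ and $p-p_\infty=p_0p-p_\infty(1-p)$. As operators
on $L\oplus L^\perp$, and up to the order of the summands in the target,
\begin{equation}\label{split}
 p-p_0=\pi_2|_L\oplus(-\pi_1|_{L^\perp}),\qquad
 p-p_\infty=\pi_1|_L\oplus(-\pi_2|_{L^\perp}).
\end{equation}
We call $L$ \emph{Lagrangian} if $L^\perp=\{(y,-x)\mid(x,y)\in L\}$. A regular
operator is self-adjoint exactly when its graph is Lagrangian. The Lagrangian
subspaces in $\Pj_F$ and $\Pj_K$ form the spaces $\Pj_F^1$ and $\Pj_K^1$.

\begin{lem}\label{normal}
For a closed subspace $L$ the following are equivalent:
{\rm(i)} $L\in\Pj_F$; {\rm(ii)} $\pi_2|_L$ is Fredholm;
{\rm(iii)} $L$ has the form $[\alpha;M,N]$. For such $L$:
\begin{itemize}
\item[\rm(a)] $L\in\Pj_K$ if and only if $\alpha$ is compact.
\item[\rm(b)] $L\in\R$ if and only if $\alpha_0$ and $\alpha_0^*$ are
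injective; $L\in\B$ if and only if $\alpha_0$ is invertible.
\item[\rm(c)] $L$ is Lagrangian if and only if $M=N$ and $\alpha_0=\alpha_0^*$.
In this case we may and always do take $\alpha=\alpha^*$.
\item[\rm(d)] If $L\in\R\sa$, then $L$, $\alpha_0$, and $\alpha$ have the same
type.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{split}, (i) implies (ii). Given (ii), let $M\oplus0$ and $N^\perp$ be
the kernel and the range of $\pi_2|_L$, and let $y\mapsto(\alpha y,y)$ be a
bounded right inverse defined on $N^\perp$. Extending $\alpha$ by zero gives
(iii). Formulas \eqref{perp} and \eqref{split} show that (iii) implies (i), and
they also give (a).

The subspace $L$ is a graph exactly when $\alpha_0$ is injective. It is then
the graph of $0\oplus\alpha_0^{-1}$, with domain $M\oplus\Ran\alpha_0$. This
gives (b) and (d). Finally, (c) is read off from \eqref{perp}.
\end{proof}

\sub{The maps on the diagrams.}
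The transform $\chi$ commutes with adjoints, preserves types, and maps $\R$
bijectively onto
\[
 \Do=\{a\in\D \mid \|a\xi\|<\|\xi\|\text{ for all }\xi\ne0\}.
\]
It takes $\B$ homeomorphically onto the open unit ball, and
$1-a^*a=(1+A^*A)^{-1}$ for $a=\chi(A)$; see \cite[Chapter 7]{Sch}.
For every $a\in\D$ we have $\pi_2w_a=a$ and
$(\pt(a)-p_\infty)^2=(1-a^*a)\oplus(1-aa^*)$. Together with
Lemma \ref{normal} this gives
\[
 \D_F=\pt^{-1}(\Pj_F),\qquad \R_F=\R\cap\Pj_F=\chi^{-1}(\D_F),
\]
and the same equalities with $K$ in place of $F$. By \eqref{split}, $p$ is the
graph of a bounded operator exactly when $p-p_\infty$ is invertible. In terms
of the matrix entries of $p$, this operator is $p_{21}p_{11}^{-1}$. So $\B$,
with its norm topology, is an open subspace of $\Pj$.

The unitary $v(x,y)=(y+ix,\,y-ix)/\sqrt2$ conjugates $(x,y)\mapsto(y,-x)$ to
$i\oplus(-i)$. Hence $p$ is Lagrangian exactly when
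$v(2p-1)v^*=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ for
some $u\in\U$. Here $p_0$ corresponds to $u=-1$ and $p_\infty$ to $u=1$, so
$p\mapsto u$ gives homeomorphisms $\Pj_F^1\cong\U_F$ and $\Pj_K^1\cong\U_K$.
For self-adjoint $a\in\D$, the range of $vw_a$ is the graph of
$\tilde\kappa(a)$. Thus in Theorem \ref{C} we may replace $\U_F$, $\U_K$,
$\tilde\kappa$, $\kappa$ by $\Pj_F^1$, $\Pj_K^1$, $\pt$, and the inclusion.

\sub{Two operations.}
For $L\in\Pj_F$, $b\in\B$, and an injective $c\in\B\sa$, define
\[
 S_bL=\{(x+by,\,y)\mid(x,y)\in L\},\qquad
 T_cL=\{(cx,\,y)\mid(x,cy)\in L\}.
\]
Since $cy\perp N$ is equivalent to $y\perp cN$, we have
\begin{equation}\label{ops}
 S_b[\alpha;M,N]=[\alpha+b;\,M,N],\qquad
 T_c[\alpha;M,N]=[c\alpha c;\,cM,cN].
\end{equation}
In particular, both operations map $\Pj_F$ to itself.

\begin{lem}\label{cont}
The maps $(b,L)\mapsto S_bL$ and $(c,L)\mapsto T_cL$ are continuous. Each $T_c$
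preserves $\Pj_K$, $\Pj_F^1$, $\R_F$, and the type of an operator in $\R_F\sa$.
\end{lem}

\begin{proof}
If a bounded operator $G$ on $H\oplus H$ is bounded below on $L=\Ran p$, then
the projection onto $GL$ equals
\[
 Gp\,(pG^*Gp+1-p)^{-1}pG^*,
\]
which is continuous in $(G,p)$. This settles $S_b$. For $T_c$, write
\[
 T_cL=(c\oplus1)L',\qquad
 L'=\bigl((1\oplus c)L^\perp\bigr)^\perp
   =\{(x,y)\mid(x,cy)\in L\}=[\alpha c;\,M,cN].
\]
It suffices to see that $1\oplus c$ is bounded below on $L^\perp$ and
$c\oplus1$ is bounded below on $L'$. Both restrictions are injective. Each has
a Fredholm component, namely $\pi_1|_{L^\perp}$ and $\pi_2|_{L'}$ respectively.
So each is left invertible modulo compact operators and has closed range, as
required.

By \eqref{ops} and Lemma \ref{normal}(a,c), $T_c$ preserves $\Pj_K$ and
$\Pj_F^1$. If $y\perp cN$ and $c\alpha cy\in cM$, then $cy\perp N$ and
$\alpha_0cy=0$. Hence injectivity of $\alpha_0$ passes to the compression of
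$c\alpha c$, and likewise for the adjoints. By Lemma \ref{normal}(b), $T_c$
preserves $\R_F$. It preserves types by Lemma \ref{normal}(d) and
\eqref{inertia}.
\end{proof}

\section{Proof of Theorem \ref{B}: graph topology}

Fix a type $\bullet\in\{+,-,\star\}$.

\begin{lem}\label{ranges}
There are an injective compact operator $k$ with $0\le k\le\frac12$ and an
invertible $g\in\B^\bullet$ such that $gky\in\Ran k$ only for $y=0$.
\end{lem}

\begin{proof}
Take $H=L^2(S^1)$ and $k\,e^{in\theta}=2^{-1-|n|}e^{in\theta}$. Every function
in $\Ran k$ has exponentially decaying Fourier coefficients and so is real
analytic. Let $g$ be multiplication by $g_1$ on the upper half-circle and by
$g_2$ on the lower one, where $(g_1,g_2)$ is $(1,2)$, $(-1,-2)$, or $(1,-1)$
according as $\bullet$ is $+$, $-$, or $\star$. Suppose that $f=ky$ and $gf$
are both analytic. Then $gf-g_1f$ and $gf-g_2f$ each vanish on a half-circle,
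hence everywhere. So $f=0$ and $y=0$.
\end{proof}

\sub{The deformation.}
Define $h_t\colon\Pj_F\to\Pj_F$ for $0\le t\le2$ by
\begin{equation}\label{h}
 h_s=T_{1-s+sk^2},\qquad h_{1+s}=T_k\,S_{sg}\,T_k\qquad(0\le s\le1).
\end{equation}
Both formulas give $h_1=T_{k^2}$, and $h_0$ is the identity.
By Lemma \ref{cont}, $h$ is continuous.

\begin{prop}\label{graph}
For $t>1$ we have $h_t(\Pj_F)\subset\R_K$ and
$h_t(\Pj_F^1)\subset\R_K^\bullet$. The deformation $h$ preserves $\Pj_F^1$ and
each of the subspaces
\[
 \gR_K,\ \gR_F,\ \Pj_K\ \subset\ \Pj_F
 \qquad\text{and}\qquad
 \gR_K^\bullet,\ \gR_F^\bullet,\ \gR_K\sa,\ \gR_F\sa,\ \Pj_K^1\
 \subset\ \Pj_F^1 .
\]
Hence these eight inclusions are homotopy equivalences.
\end{prop}

\begin{proof}
Let $L=[\alpha;M,N]$ and $s>0$. By \eqref{ops},
\[
 h_{1+s}(L)=[\beta;\,k^2M,k^2N],\qquad \beta=k(k\alpha k+sg)k .
\]
If $\beta y\in k^2M$, then cancelling one $k$ gives
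$k\alpha k^2y+sgky\in kM$. Thus $gky\in\Ran k$, and $y=0$. In the same way,
$\beta^*y\in k^2N$ implies $y=0$. Since $\beta$ is compact,
Lemma \ref{normal}(a,b) gives $h_{1+s}(L)\in\R_K$.

If $L$ is Lagrangian, then so is $h_{1+s}(L)$. The operator $k\alpha k+sg$ is a
compact perturbation of the invertible operator $sg$, so it has type $\bullet$.
By \eqref{inertia} and Lemma \ref{normal}(d), so do $\beta$ and $h_{1+s}(L)$.

Every subspace in the first list contains $\R_K$, and every subspace in the
second contains $\R_K^\bullet$. So they are preserved for $t>1$. For $t\le1$
they are preserved by Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
All four spaces are included in $\Pj_F^1$ by homotopy equivalences. Hence the
inclusions between them are homotopy equivalences.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{C}}

\sub{Riesz topology.}
In the next proposition all spaces are regarded as subspaces of $\D$, using
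$\chi$ for $\B$ and $\rR$.

\begin{prop}\label{riesz}
The inclusions of $\B_F$, $\rR_F$, $\D_K$, and $\rR_K$ in $\D_F$ are homotopy
equivalences. The same holds with the superscript $\star$ on every space.
\end{prop}

\begin{proof}
Let $t$ run over $[0,1]$. The homotopy $(1-t/2)\,a$ deforms $\D_F$ into
$\chi(\B_F)$ and preserves both $\chi(\B_F)$ and $\chi(\R_F)$.

The minimum $\varepsilon(a)\in(0,1]$ of the essential spectrum of $|a|$ is
continuous on $\D_F$ and equals $1$ on $\D_K$. The homotopy
\[
 a\cdot\max\bigl(|a|,\ 1-t+t\varepsilon(a)\bigr)^{-1}
\]
stays in $\D_F$ and fixes $\D_K$. At $t=1$ its image in the Calkin algebra is
the unitary part of the image of $a$. So it deforms $\D_F$ into $\D_K$.

Finally, with $k$ from Lemma \ref{ranges}, the homotopy
\begin{equation}\label{strict}
 (1-tk)\,a\,(1-tk)
\end{equation}
preserves $\D_K$. For $t>0$ it takes values in $\Do$, because $1-tk\in\Do$. So
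it deforms $\D_K$ into $\chi(\R_K)=\D_K\cap\Do$ and preserves this subspace.

All three homotopies preserve self-adjointness. They then preserve the type,
which is locally constant.
\end{proof}

\sub{Bounded operators and the Grassmannian.}
It remains to link the spaces of Proposition \ref{riesz} with those of
Proposition \ref{graph}. For a subset $Z$ of a product $Y\times E$, we write
$Z_y=\{e\mid(y,e)\in Z\}$ for its slices.

\begin{lem}\label{slices}
Let $Y$, $E$ be metric spaces and let $Z\subset Y\times E$ be open. If every
slice $Z_y$ is contractible (in particular, non-empty), then $Z\to Y$ is a weak
homotopy equivalence.
\end{lem}

\begin{proof}
It suffices to show that, for a map from an $n$-simplex $\Delta$ to $Y$, every
lift over $\partial\Delta$ extends over $\Delta$. Pulling back, we may assume
that $Y=\Delta$ and that we are given a section over $\partial\Delta$.

We claim that every compact $G\subset Z$ lies in a compact $G'\subset Z$ with
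the following property: for all sufficiently small simplices
$\sigma\subset\Delta$, every section $\partial\sigma\to G$ extends to a section
$\sigma\to G'$. Indeed, let $y\in\Delta$. For a small closed neighborhood $V$
of $y$, the compact set $\bigcup_{x\in V}G_x$ lies in the open set $Z_y$. It
therefore contracts to a point inside a non-empty compact set $Q\subset Z_y$.
After shrinking $V$ we have $V\times Q\subset Z$. Take finitely many such $V$
whose interiors cover $\Delta$, and let $G'$ be the union of the sets
$V\times Q$. Every sufficiently small $\sigma$ lies in one of these $V$, which
proves the claim.

Let $G_0$ be the image of the given section, and put $G_{j+1}=G_j'$ for
$0\le j\le n$. Triangulate $\Delta$ finely enough for all $n+1$ steps. By
induction on $j$, the section extends over the $j$-skeleton with values in
$G_{j+1}$.
\end{proof}

\begin{prop}\label{bounded}
The inclusions $\B_F\to\Pj_F$ and $\B_F\st\to\Pj_F^1$ are homotopy
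equivalences.
\end{prop}

\begin{proof}
Let $(X,Y,E)$ be either $(\B_F,\Pj_F,\B)$ or $(\B_F\st,\Pj_F^1,\B\sa)$. Then
$X$ is open both in $Y$ and in the Banach space $E$. Consider the open set
\[
 Z=\{(L,b)\in Y\times E\mid S_bL\in X\}.
\]
The map $(L,b)\mapsto(S_bL,b)$ is a homeomorphism $Z\to X\times E$. So the map
$X\to Z$, $L\mapsto(L,0)$, is a homotopy equivalence. Its composition with the
projection $Z\to Y$ is the inclusion.

Let $L=[\alpha;M,N]\in Y$. By \eqref{ops} and Lemma \ref{normal}(b,d), the
slice $Z_L$ consists of those $b\in E$ for which the block
$(\alpha+b)_0\colon N^\perp\to M^\perp$ is invertible and, in the second case,
has type $\star$. The other blocks of $b$ are unconstrained. Thus $Z_L$ is
homeomorphic to the product of a Banach space and the set of invertible
elements of $\B$ or of $\B\st$. The homotopy $a|a|^{-t}$ retracts this set onto
$\U$ or $\U\st$ respectively. By (K), $Z_L$ is contractible.

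By Lemma \ref{slices}, $X\to Y$ is a weak homotopy equivalence. Since the
slices are non-empty, the open copies $S_{-b}X$ of $X$ cover the metric space
$Y$. So $Y$ is a Banach manifold, as is $X$, and (W) applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
The inclusion $\B_F\to\Pj_F$ equals $\pt\circ\chi$. So
$\pt\colon\D_F\to\Pj_F$ is a homotopy equivalence by Propositions \ref{riesz}
and \ref{bounded}. Propositions \ref{graph} and \ref{riesz} now show that every
space in Theorem \ref{A} maps to $\Pj_F$ by a homotopy equivalence. The arrows
commute with these maps, so they are homotopy equivalences too. The same
argument with $\B_F\st$, $\D_F\st$, and $\Pj_F^1\cong\U_F$ proves
Theorem \ref{C}.
\end{proof}

\section{Proof of Theorem \ref{D}}

This theorem was not used above. We obtain it from deformations already
constructed.

\sub{Graph topology.}
Let $E=\B$ if $X=\gR$, and $E=\B\sa$ otherwise. The map
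$\alpha\mapsto[\alpha;0,0]$ is the graph map followed by the exchange of
coordinates, so it embeds the convex set
$\Omega=\{\alpha\in E\mid\lambda\|\alpha\|<1\}$ in $\Pj_F$. We have
$X\lla=X\cap\Omega$ and $X_K\lla=X_K\cap\Omega$.

Choose $\bullet$ with $\R^\bullet\subset X$, and multiply the operator $g$ of
Lemma \ref{ranges} by a positive number so that $\lambda\|g\|<1$. The
deformation \eqref{h} preserves $\Omega$, since
\[
 \|1-s+sk^2\|\le1\qquad\text{and}\qquad
 \|k(k\alpha k+sg)k\|\le\tfrac1{16}\|\alpha\|+\tfrac14\|g\| .
\]
By Proposition \ref{graph}, it deforms $\Omega$ into $X_K\lla$ and preserves
both $X_K\lla$ and $X\lla$. So these spaces are homotopy equivalent to
$\Omega$, which is contractible.

\sub{Riesz topology.}
Let $X=\rR$, resp.\ $\rR\st$, and $\mu=\chi(\lambda)<1$. Now let $\Omega$
consist of the invertible $a\in\D$, resp.\ $a\in\D\st$, such that
$\delta(a)=\|a^{-1}\|^{-1}-\mu>0$, and put $\Omega_K=\Omega\cap\D_K$. The
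transform $\chi$ identifies $X\lla$ with $\Omega\cap\Do$ and $X_K\lla$ with
$\Omega_K\cap\Do$. The homotopy $a|a|^{-t}$ retracts both $\Omega$ and
$\Omega_K$ onto $\U$, resp.\ $\U\st$, so they are contractible by (K).

Apply \eqref{strict} with $t\delta$ in place of $t$, where $\delta=\delta(a)$.
The resulting operators are invertible and bounded below by
\[
 (1-\delta/2)^2(\mu+\delta)>(1-\delta)(\mu+\delta)\ge\mu,
\]
as $\mu+\delta\le1$. So this homotopy preserves $\Omega$ and $\Omega_K$, and it
takes values in $\Do$ for $t>0$. Hence $\Omega\cap\Do$ and $\Omega_K\cap\Do$
are contractible as well. \qed

\section*{Conventions and notations}

{\small
$\B$, $\D$, $\U$, $\R$: bounded operators, contractions, unitaries, and regular
operators on $H$.\\
$\Pj$: closed subspaces of $H\oplus H$; a superscript $1$ means Lagrangian.\\
Left superscripts $r$ and $g$: Riesz and graph topology.\\
Subscripts $F$ and $K$: the Fredholm and compactness conditions of the
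Introduction.\\
Superscripts $\mathrm{sa}$, $+$, $-$, $\star$: self-adjoint operators and their
three types.}

\end{document}
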